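\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Categorifying the chromatic polynomial\\ by change of rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Helme-Guizon and Rong that their
cohomology groups are graph invariants, satisfy a deletion-contraction exact
sequence, and have the chromatic polynomial as graded Euler characteristic.
Their complex is a tensor product with one factor for each edge, and
contracting an edge is a change of rings. Two further changes of rings
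compute the integral cohomology of every connected graph.
\end{abstract}

\section{Introduction}

Following Khovanov's work on the Jones polynomial \cite{K}, Helme-Guizon and
Rong \cite{HR1} attached bigraded groups $H^{i,j}(G)$ to a graph $G$. Their
main result has three parts: the groups are well defined invariants, their
graded Euler characteristic is the chromatic polynomial, and a long exact
sequence relates $G$, $G-e$ and $G/e$. Each part is proved by its own
calculation on the cube of spanning subgraphs. The recent account \cite{AES},
which includes hypergraphs, proceeds in the same way.

One may ask whether the three parts have a common reason. Give each vertex $v$
a variable $x_v$ with $x_v^2=0$, and let $R$ be the resulting ring. The complex
of $G$ is then the tensor product over $R$ of the complexes
$R\to R/(x_u-x_v)$, one for each edge $uv$. Reordering the edges permutes the
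factors. Replacing a factor by its first term deletes the edge, and replacing
it by its second term contracts the edge. We show that this gives the whole
theorem, over $\Z$ and with loops and multiple edges allowed. Spanning
subgraphs are needed only to recognize the complex as that of \cite{HR1}.

The idea of tensoring over the edges is due to Sto\v{s}i\'c \cite{S}, whose
description of a related complex contains the factorization implicitly. The
other close predecessor is the exterior algebra presentation of Baranovsky and
Sazdanovi\'c \cite{BS}. Our contribution is to derive the theorem from the
factorization, by treating contraction as a change of rings.

Section 2 contains the complete proof. In Section 3, which is not needed for
that proof, the same method recovers the other properties found in \cite{HR1}
and gives a short proof of the structure theorem of \cite{CCR,LS}. Section 4
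compares the argument with earlier ones and lists two problems.

\section{From a ring to cohomology groups}

\subsection{The chromatic polynomial and enhanced states}

We first recall the objects in the theorem. A graph $G=(V,E)$ is finite and may
have loops and multiple edges. Both $G-e$ and $G/e$ have edge set
$E\setminus\{e\}$, and in $G/e$ the ends of $e$ are identified. The chromatic
polynomial is determined by
\begin{equation}\label{dc}
P_G=P_{G-e}-P_{G/e},\qquad P_G(\lambda)=\lambda^{|V|}\ \text{ if }E=\emptyset .
\end{equation}

Order the edges. An \emph{enhanced state} $S$ is a subset $s\subseteq E$
together with a label $1$ or $x$ on each component of $(V,s)$. Let $C^{i,j}(G)$
be the free abelian group on the enhanced states with $i$ edges and $j$ labels
$x$. As in \cite[Section 2.3]{HR1}, put
\[
d(S)=\sum_{e\notin s}(-1)^{n(s,e)}S_e ,\qquad n(s,e)=\#\{f\in s: f<e\}.
\]
Here $S_e$ is obtained by adding $e$ to $s$. If this merges two components,
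their labels are multiplied, and $S_e=0$ when both labels are $x$. We assume
nothing about $d$, not even that $d^2=0$.

\subsection{The tensor product construction}

Let $R$ be a commutative ring. The tensor product of two cochain complexes of
$R$-modules has differential
\[
d(a\otimes b)=da\otimes b+(-1)^{|a|}a\otimes db,
\]
where $|a|$ is the cohomological degree. It is a complex, since the two terms
$\pm\, da\otimes db$ of $d^2(a\otimes b)$ cancel. The swap
$\tau(a\otimes b)=(-1)^{|a||b|}b\otimes a$ is an isomorphism of complexes,
since $d\tau$ and $\tau d$ both send $a\otimes b$ to
$(-1)^{|a||b|}(db\otimes a+(-1)^{|b|}b\otimes da)$.

\begin{definition}
For $r\in R$, let $K(r)$ be the quotient map $R\to R/(r)$, regarded as a
complex in degrees $0$ and $1$. Put
\[
K(R;r_1,\dots,r_m)=K(r_1)\otimes_R\cdots\otimes_R K(r_m).
\]
For $m=0$ this is $R$ in degree $0$.
\end{definition}

A ring homomorphism $\varphi\colon R\to R'$ gives
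$R/(r)\otimes_RR'=R'/(\varphi r)$. Applying this to each factor, we get the
\emph{change of rings} formula
\begin{equation}\label{change}
K(R;r_1,\dots,r_m)\otimes_RR'\cong K(R';\varphi r_1,\dots,\varphi r_m).
\end{equation}

\begin{definition}
For a graph $G$ with edges $e_1<\dots<e_m$, put
\[
R_G=\Z[x_v:v\in V]/(x_v^2: v\in V),\qquad K(G)=K(R_G;r_{e_1},\dots,r_{e_m}),
\]
where $r_e=x_u-x_v$ if $e$ has ends $u,v$. The sign of $r_e$ is immaterial.
\end{definition}

Setting $\deg x_v=1$ gives $K(G)$ a second grading $j$. It contributes no
signs, and the differential and the swaps preserve it.

\subsection{Agreement of the two constructions}

\begin{lemma}\label{agree}
There are isomorphisms $K^{i,j}(G)\cong C^{i,j}(G)$ that carry the differential
of $K(G)$ to $d$.
\end{lemma}

\begin{proof}
Expanding the product, and using $R/I\otimes_RR/J=R/(I+J)$, gives
\[
K^i(G)=\bigoplus_{|s|=i}R_s,\qquad R_s=R_G/(r_e:e\in s).
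\]
The differential is the sum of the quotient maps $R_s\to R_{s\cup\{e\}}$ for
$e\notin s$. The sign is $(-1)^{n(s,e)}$, because the factors to the left of
$e$ have total degree $n(s,e)$.

The relations $r_e=0$ equate variables along the edges of $s$. So $R_s$ has one
variable of square zero for each component of $(V,s)$, and the squarefree
monomials form a basis. Match $S$ with the product of the variables of its
components labelled $x$. The map $R_s\to R_{s\cup\{e\}}$ equates the variables
at the ends of $e$, and so sends $S$ to $S_e$.
\end{proof}

\subsection{Invariance, the exact sequence and the Euler characteristic}

The following statement collects Proposition 2.10, Theorems 2.11 and 2.12,
Lemma 3.1 and Theorem 3.2 of \cite{HR1}.

\begin{theorem}[Helme-Guizon and Rong]\label{main}
Let $G$ be a graph.
\begin{enumerate}
\item[\rm(a)] We have $d^2=0$, and up to isomorphism the bigraded complex
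$C(G)$ does not depend on the order of the edges. Its cohomology groups
$H^{i,j}(G)$ are therefore graph invariants.
\item[\rm(b)] For any edge $e$, ordered last, there is a short exact sequence
of complexes
\[
0\to C^{i-1,j}(G/e)\xrightarrow{\alpha}C^{i,j}(G)
\xrightarrow{\beta}C^{i,j}(G-e)\to0 .
\]
Hence for each $j$ there is a long exact sequence
\[
0\to H^{0,j}(G)\xrightarrow{\beta^*}H^{0,j}(G-e)\xrightarrow{\gamma^*}
H^{0,j}(G/e)\xrightarrow{\alpha^*}H^{1,j}(G)\to\cdots .
\]
\item[\rm(c)] $\displaystyle\sum_{i,j}(-1)^iq^j\rank H^{i,j}(G)=P_G(1+q)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{agree} we may work with $K(G)$.

(a) This is a tensor product of complexes, and reordering the edges permutes
its factors.

(b) Write $R=R_G=R_{G-e}$, so that $R_{G/e}=R/(r_e)$. By the definition and by
\eqref{change},
\begin{equation}\label{key}
K(G)=K(G-e)\otimes_RK(r_e),\qquad K(G/e)\cong K(G-e)\otimes_RR/(r_e).
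\end{equation}
The two terms of $K(r_e)$, placed in their degrees $1$ and $0$, give an exact
sequence of complexes
\[
0\to R/(r_e)\to K(r_e)\to R\to0 .
\]
It splits in each degree, so it stays exact under $K(G-e)\otimes_R-$. By
\eqref{key} the result is the required short exact sequence, and the zig-zag
lemma gives the long one.

(c) Call the left side $\chi(G)$. The alternating sum of ranks in a finite
exact sequence is zero, so (b) gives $\chi(G)=\chi(G-e)-\chi(G/e)$. If
$E=\emptyset$, then $K(G)=R_G$ and $\chi(G)=(1+q)^{|V|}$. These are the rules
\eqref{dc} at $\lambda=1+q$.
\end{proof}

\begin{remark}
The maps are those of \cite{HR1}: $\alpha$ adds $e$ to a state, and $\beta$
discards the states containing $e$. A cocycle $z\in K^i(G-e)$ lifts to
$z\otimes1$, and $d(z\otimes1)=(-1)^iz\otimes\bar1$. Thus $\gamma^*$ is
$(-1)^i$ times reduction modulo $r_e$.
\end{remark}

\begin{remark}
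The proof also gives the extension in \cite{HR2} to a commutative unital graded
ring $B=\bigoplus_{j\ge0}B_j$ with each $B_j$ free of finite rank. Take
$R_G=B^{\otimes V}$, and replace $(r_e)$ by the ideal generated by all
$a_u-a_v$, where $a_v$ is $a\in B$ placed in the factor $v$. Then $R_s$ has one
factor $B$ for each component, and $1+q$ becomes $\sum_jq^j\rank B_j$.
\end{remark}

\section{Properties}

We now apply the construction to compute the groups. We write $N\{k\}$ for $N$
with its second grading raised by $k$, and $\simeq$ for homotopy equivalence
preserving that grading.

\subsection{Loops, multiple edges, unions and pendant edges}

These four facts are from \cite[Section 3]{HR1}.

\begin{proposition}\label{basic}
\leavevmode
\begin{enumerate}
\item[\rm(a)] If $G$ has a loop, then $K(G)\simeq0$.
\item[\rm(b)] If $e$ is parallel to another edge, then $H(G)\cong H(G-e)$.
\item[\rm(c)] $K(G_1\sqcup G_2)\cong K(G_1)\otimes_\Z K(G_2)$.
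\item[\rm(d)] If $e$ has an end $w$ of degree one, then
$K(G)\simeq K(G/e)\{1\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) A loop contributes the contractible factor $K(0)=(R\xrightarrow{1}R)$.

(b) As in \cite{HR1}, note that $G/e$ has a loop and use the exact sequence.

(c) Use $R_{G_1\sqcup G_2}=R_{G_1}\otimes_\Z R_{G_2}$, and apply \eqref{change}
to the edges of each $G_k$.

(d) Identify $G/e$ with the graph obtained by removing $w$ and $e$, so that
$R'=R_{G/e}$ is a subring of $R=R_G$. Then $R$ is free over $R'$ on $1,r_e$,
and $R'\to R/(r_e)$ is an isomorphism. As a complex of $R'$-modules, $K(r_e)$
is therefore the sum of $R'\xrightarrow{1}R'$ and of $R'\{1\}$ in degree $0$.
By \eqref{change}, $K(G)\cong K(G/e)\otimes_{R'}K(r_e)$, and the claim follows.
\end{proof}

\subsection{Connected graphs}

Let $G$ be connected, with $n$ vertices and a base vertex $b$. Put
$\varepsilon=1$ if $G$ is bipartite and $\varepsilon=0$ otherwise. Let
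$A=\Z[x]/(x^2)$ with $\deg x=1$. In $R_G$, the elements $z_v=x_b-x_v$ satisfy
$z_v^2=2x_bz_v$. We replace $2x_b$ by a new variable $t$ and define
\[
T_G=\Z[t,\,z_v:v\in V]/(z_b,\ z_v^2-tz_v: v\in V),\qquad
D(G)=K\bigl(T_G;(z_u-z_v)_{uv\in E}\bigr),
\]
with all variables of degree $1$. We regard $D(G)$ as a complex of graded
$\Z[t]$-modules.

This device is borrowed from link homology. The relation $z^2=tz$ is
Bar-Natan's \cite{BN}, the recovery of the ordinary theory by $t=2x$ appears in
Naot's work \cite{N}, and passing to a split algebra is Lee's idea \cite{L},
used for graphs in \cite{CCR,LS}. Part (c) below is a chain-level form of the
diagonal support found in \cite{HPR,CU}.

\begin{lemma}\label{deform}
\leavevmode
\begin{enumerate}
\item[\rm(a)] $D(G)\otimes_{\Z[t]}A\cong K(G)$, where $t$ acts on $A$ as $2x$.
\item[\rm(b)] The cohomology of $D(G)/(t-1)$ is $\Z^\varepsilon$, in degree $0$.
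\item[\rm(c)] Over $\Z[t]$ we have $D(G)\simeq L$, where $L$ is a bounded
complex in degrees $i\ge0$ and $L^i$ is a finite sum of copies of
$\Z[t]\{n-1-i\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The ring $T_G\otimes_{\Z[t]}A$ is
$\Z[x,z_v]/(x^2,\,z_b,\,z_v^2-2xz_v)$. The substitution $x_v=x-z_v$ identifies
it with $R_G$, and $z_u-z_v$ with $x_v-x_u$. Apply \eqref{change}.

(b) The ring $T_G/(t-1)$ is a product of copies of $\Z$, one for each map
$c\colon V\to\{0,1\}$ with $c(b)=0$. By \eqref{change}, $D(G)/(t-1)$ is the sum
over $c$ of the complexes $K(\Z;(c(u)-c(v))_{uv\in E})$. Now $K(0)$ is
contractible and $K(\pm1)$ is $\Z$ in degree $0$. So only proper colorings $c$
contribute, and there are $\varepsilon$ of them.

(c) Induct on the number of edges. With no edges, $n=1$ and $D(G)=\Z[t]$. If
there is a loop, take $L=0$. A tree with an edge has a leaf $w\ne b$, and the
proof of Proposition \ref{basic}(d), with $T$ in place of $R$, gives
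$D(G)\simeq D(G/e)\{1\}$ for the edge $e$ at $w$.

In the remaining case some edge $e=uv$ with $u\neq v$ lies on a cycle. Then
$G-e$ and $G/e$ are connected, with $n$ and $n-1$ vertices. Since
$T_{G/e}=T_G/(z_u-z_v)$, the formulas \eqref{key} hold for $D$. They exhibit
$D(G)$, up to shift, as the mapping cone of the reduction map
$D(G-e)\to D(G/e)$. Composing a map with homotopy equivalences does not change
the homotopy type of its cone. So we may take
$L^i=L^i(G-e)\oplus L^{i-1}(G/e)$, and both summands are generated in degree
$n-1-i$.
\end{proof}

The groups in the next theorem were determined by Chmutov, Chmutov and Rong
\cite{CCR} over $\mathbb{Q}$. Lowrance and Sazdanovi\'c \cite{LS} determined
them over $\Z$, using Lee and Bockstein spectral sequences.

\begin{theorem}\label{structure}
For connected $G$, the complex $K(G)$ is homotopy equivalent to the direct sum
of $\varepsilon$ copies of $A\{n-1\}$ in degree $0$ and, for each $i\ge0$, of
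$a_i$ copies of
\[
A\{n-1-i\}\xrightarrow{\,2x\,}A\{n-2-i\}\qquad\text{in degrees $i$ and $i+1$.}
\]
The numbers $a_i$ are determined by
\[
P_G(1+q)=\varepsilon(q^n+q^{n-1})+(q^2-1)\sum_{i\ge0}(-1)^ia_iq^{n-2-i}.
\]
Consequently
\begin{align*}
H^0(G)&\cong\Z^{a_0+\varepsilon}\{n\}\oplus\Z^{\varepsilon}\{n-1\},\\
H^i(G)&\cong\bigl(\Z^{a_i}\oplus(\Z/2)^{a_{i-1}}\bigr)\{n-i\}
\oplus\Z^{a_{i-1}}\{n-1-i\}\qquad(i\ge1).
\end{align*}
\end{theorem}

\begin{proof}
Take $L$ from Lemma \ref{deform}(c). For degree reasons its differential is
$t\delta$, where $\delta$ is given by integer matrices. Thus $L/(t-1)$ is a
bounded complex of finitely generated free abelian groups with differential
$\delta$. By Lemma \ref{deform}(b) its cohomology is $\Z^\varepsilon$ in degree
$0$. After integral changes of basis, it is therefore the sum of that group and
of complexes $\Z\xrightarrow{1}\Z$.

The same changes of basis split $L$ into $\varepsilon$ copies of
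$\Z[t]\{n-1\}$ and complexes
$\Z[t]\{n-1-i\}\xrightarrow{t}\Z[t]\{n-2-i\}$. Lemma \ref{deform}(a) now gives
the decomposition of $K(G)$. Multiplication by $2x$ on $A$ has kernel $\Z\{1\}$
and cokernel $\Z\oplus(\Z/2)\{1\}$, which gives the groups. The formula for
$P_G$ follows from Theorem \ref{main}(c).
\end{proof}

\begin{example}
A tree has $P_G(1+q)=q^n+q^{n-1}$ and $\varepsilon=1$, so every $a_i$ is zero.
A polygon with $n\ge3$ sides has $P_G(1+q)=q^n+(-1)^nq$. Hence $a_i=1$ when
$n-i$ is odd and at least $3$, and $a_i=0$ otherwise. This recovers the groups
in \cite[Section 3.5]{HR1}.
\end{example}

\section{Earlier proofs and further problems}

The proofs of Theorem \ref{main} in \cite{HR1,HR2,AES} make four separate
verifications. They check that the faces of the cube anticommute, construct an
isomorphism for each transposition of edges, match the chain groups with the
state sum for $P_G$, and examine $\alpha$ and $\beta$ state by state. In
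Section 2 the first two reduce to the two one-line identities for a tensor
product. The state sum is not used; the induction that replaces it is the one
Eastwood and Huggett \cite{EH} use for configuration spaces. The fourth
verification disappears, since $\alpha$ and $\beta$ are obtained by tensoring a
sequence that splits in each degree.

Sto\v{s}i\'c \cite[Section 3.4]{S} introduced the quotients $R_s$, for the
polynomial ring $\mathbb{Q}[x_v]$. He first sets up his complex by the cube
argument and the state sum. He then describes it again by tensoring maps of
Koszul complexes over the edges and keeping the rightmost cohomology. Taking
that cohomology in each factor first yields the complexes $K(r_e)$. He does not
use this description to prove invariance, and he does not discuss the exact
sequence.

The shortest earlier treatment we know is that of Baranovsky and Sazdanovi\'c
\cite{BS}, who follow Bendersky and Gitler \cite{BG}. They present the complex
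as the exterior algebra over $R_G$ on the edges, modulo the relations
$e\,r_e=0$, with $d$ given by multiplication by $\sum e$. For part (a) this is
as quick as our argument, and we claim no gain there. They state the short
exact sequence without proof. To prove it from their presentation one must
still show that multiplication by $e$ embeds the complex of $G/e$, for instance
by returning to the basis of states. In the factored form that step is not
needed, and neither is an algebra structure on the complex.

Smaller complexes with the same cohomology are built from broken circuits in
\cite{CS} and from spanning trees in \cite{BCDP}. They are related in spirit to
Lemma \ref{deform}(c). We end with two questions suggested by that lemma.

\medskip\noindent
\textbf{Problem 1}\quad\textsl{Find useful changes of rings for other algebras.}

\noindent
Over $\Z[x]/(x^3)$ the groups are not determined by the chromatic polynomial
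(see the introduction of \cite{LS}). Does the substitution $z_v=x_b-x_v$ still
restrict their torsion?

\medskip\noindent
\textbf{Problem 2}\quad\textsl{Decide which hypergraphs behave like graphs.}

\noindent
The chromatic polynomial of a hypergraph does not determine its integral
cohomology \cite{AES}. For which hypergraphs does the analogue of Lemma
\ref{deform}(c) hold?

\end{document}
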